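\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\ka{\kappa}
\def\Ga{\Gamma}
\def\cs{\mathcal S}
\def\ci{\mathcal I}
\def\cd{\mathcal D}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}

\begin{document}

\title[The quintic transformation in every rank]
{The quintic transformation of the Rogers-Ramanujan function in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the Rogers-Ramanujan function of rank~$r$ and modulus~$t$ prime to~$r$,
divided by an explicit finite product, as a subtraction-free sum in base~$q^t$.
The exponent counts the places where two lattice paths touch without crossing.
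The result covers all Andrews-Gordon series, and the vacuum characters of
type~$A$ in every rank. For $t=5$ it is a recent identity of Stanton.
\end{abstract}

\maketitle

\section*{Introduction}

Nothing in a partition whose parts differ by at least two suggests the
number~$5$. This is the central puzzle of the Rogers-Ramanujan identities,
and the reason a direct bijection has been so hard to find. In the proof of
Boulet and Pak~\cite{BP}, as in Schur's, the modulus enters through an
alternating sum and the Jacobi triple product. Corteel~\cite{C} removed the
signs by passing to cylindric partitions, at the price of an extra factor
$1/(q;q)_\infty$ on both sides. Very recently Stanton~\cite{S}, starting from
the quintic transformation of Garrett, Ismail and Stanton~\cite{GIS}, found a
formula with neither defect. He showed that each partial sum of the
Rogers-Ramanujan series is a positive five-fold sum in base~$q^5$. The modulus
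is thus present long before one passes to the infinite product.

In this paper we show that Stanton's identity belongs to a family indexed by a
rank~$r$ and a modulus~$t$. The sum has one index for every $r$-subset of
$\{1,\dots,t\}$ that is not a cyclic interval, and its quadratic form counts
\emph{kisses} of lattice paths. The identity holds with $t$ free parameters.
The $t$ cyclic intervals kiss nothing, so they split off as a product. When
$r$ is prime to~$t$, this product is Corteel's extra factor, up to finitely
many terms. In rank two the indices are the diagonals of a $t$-gon, and we
obtain a transformation of every Andrews-Gordon series. In every rank we obtain
a Rogers-Ramanujan type identity for the vacuum character, in which the
missing terms are the gaps of the semigroup generated by $r$ and~$t-r$.

We should say plainly what is not achieved. The problem behind this work is to
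find a direct bijection for Gordon's theorem, and we do not solve it. One step
of our proof is analytic, and in rank $r\ge 3$ we treat only profiles with at
most two nonzero entries.

Our approach owes much to the work of Ismail, Stanton and Viennot~\cite{ISV}
on crossings, and to the noncrossing complex of the
Grassmannian~\cite{PPS,SSW}. Precise credits are collected in
Section~\ref{sec:final}. The proof has two parts. In \emph{the algebraic part}
we state the results and derive them from two equations about kisses, using a
trace formula for Hall-Littlewood polynomials. The two equations are proved in
\emph{the combinatorial part}.

\bigskip

\section{The algebraic part}\label{sec:alg}

We write $(a;q)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$ and $(q)_n=(q;q)_n$. All
Gaussian coefficients $\qb nk$ are in base~$Q$, and $\nn=\{0,1,2,\dots\}$.
With $Q=q^5$ and indices modulo~$5$, \emph{Stanton's identity} is
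$$(\blacklozenge)\qquad
\frac1{1-x}\,\sum_{n\ge0}\frac{q^{n^2}x^n}{(q)_n}\ =\
\sum_{m_0,\dots,m_4\ge0} Q^{\sum_i m_im_{i+2}}\,
\prod_{i=0}^4\frac{(xq^i)^{m_i}}{(Q)_{m_i}}\,.$$
We first describe what replaces each of its two sides.

\smallskip

Fix $r,d\ge1$ and let $t=r+d$. Denote by $\cs$ the set of $r$-subsets of
$\{1,\dots,t\}$, by $\ci\subset\cs$ the $t$ subsets that are intervals
modulo~$t$, and let $\cd=\cs\smallsetminus\ci$. We view $I\in\cs$ as the
lattice path
$$h_I(s)\,=\,|I\cap\{1,\dots,s\}|,\qquad 0\le s\le t.$$
The \emph{kissing number} $\ka(I,J)$ counts the places where two paths meet and
then part without crossing; the formal definition is in~\S\ref{sec:def}. For
$r=2$ it is $1$ if the chords $I,J$ of a $t$-gon cross, and $0$ otherwise.
For a vector of multiplicities $m=(m_I)$ let
$\ka(m)=\sum_{\{I,J\}}\ka(I,J)\,m_Im_J$, the sum over unordered pairs, and put
$$Z(y)\ =\ \sum_{m\in\nn^{\cd}} Q^{\ka(m)}\,\prod_{I\in\cd}\frac{y_I^{m_I}}{(Q)_{m_I}}\,.$$
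This replaces the right hand side of~$(\blacklozenge)$.

\smallskip

A \emph{slice} is a function $h:\zz\to\zz$ with $h(s)-h(s-1)\in\{0,1\}$ and
$h(s+t)=h(s)+r$. It is determined by $h(0)$ and by the set $I(h)\in\cs$ of its
up steps in $\{1,\dots,t\}$. Fix integers $a,j$ with $0\le a\le r$ and
$a\le j\le a+d$, and let
$$V\,=\,\{1,\dots,a\}\cup\{j+1,\dots,j+r-a\}.$$
Denote by $v$ the slice with $v(0)=0$ and $I(v)=V$. Since $v$ climbs as early as
possible after the points $0$ and~$j$, we have
$$(\ast)\qquad h\le v \quad\Longleftrightarrow\quad h(0)\le0\ \ \text{and}\ \ h(j)\le a.$$
Equivalently, $-h(0)\ge\si(I(h))$, where $\si(I)=\max\{0,\,h_I(j)-a\}$.

A \emph{chain} of length $N$ is a sequence of slices
$v\ge h_1\ge\dots\ge h_N$, and its \emph{size} is
$\sum_{c=1}^N\sum_{s=1}^t\bigl(v(s)-h_c(s)\bigr)$. Stacking the regions between
$v$ and the $h_c$ identifies chains of length~$N$ with \emph{cylindric
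partitions}~\cite{GK} of rank~$r$ and level~$d$ whose entries are at most~$N$.
The \emph{profile} lists the numbers of flat steps between consecutive up steps
of~$v$. Up to rotation, every profile with at most two nonzero entries occurs.
In particular, all profiles of rank two occur, and $a=j=0$ gives the
\emph{vacuum} profile $(d,0,\dots,0)$.

Let $F(x)=\sum x^{N}q^{\rm size}$, the sum over all chains, and define the
\emph{Rogers-Ramanujan function} of the profile by
$$R(x)\,=\,(x;q)_\infty\,F(x).$$
This replaces the series on the left of~$(\blacklozenge)$. Note that $(1-x)F(x)$
counts cylindric partitions by largest entry and size. Hence Borodin's product
formula~\cite{B} reads
$$(\lozenge)\qquad
R(1)\ =\ \frac{(q;q)_\infty}{(q^t;q^t)_\infty}\ \prod_{i\in V}\ \prod_{i'\notin V}\
\frac1{(q^{\,\overline{i'-i}};q^t)_\infty}\,,$$
where $1\le i'\le t$ and the bar denotes the least positive residue modulo~$t$.
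These products are characters of $W_r$ minimal models~\cite{FW}.

\smallskip

Our main result has free variables $Q,x_1,\dots,x_t$. Write $x_I=\prod_{s\in I}x_s$.

\begin{thm}\label{thm:main}
Let $y_I=Q^{\si(I)}x_I$ for $I\in\cs$. Then
$$(\maltese)\qquad
\sum_{N\ge0}\ \sum_{v\ge h_1\ge\dots\ge h_N}\ \prod_{c=1}^N Q^{-h_c(0)}\,x_{I(h_c)}
\ =\ Z(y)\ \prod_{I\in\ci}\frac1{(y_I;Q)_\infty}\,.$$
\end{thm}

We need one more notion. A \emph{flow} of size~$N$ is a sequence
$\La=(\la(0),\dots,\la(t))$ of nonincreasing vectors in $\zz^N$ such that
$\la(0)=(0^N)$, $\la(t)=(r^N)$, and $\la(s+1)-\la(s)\in\{0,1\}^N$. Let $n_{s,k}$
be the number of entries of $\la(s)$ equal to~$k$. Let $u_{s,k}$ be the number
of these that are raised in $\la(s+1)$, and set
$$B(\La)\ =\ \prod_{s=0}^{t-1}\ \prod_k\ \qb{n_{s,k}}{u_{s,k}}.$$
A multiset $m\in\nn^{\cs}$ of $N$ paths defines a flow, in which $\la(s)$ lists
the heights of the paths at time~$s$. We then write $m\to\La$. Everything we
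need to know about kisses is contained in the following two equations:

\medskip

\textbf{(splitting equation)} \hskip.8cm
$\ka(I,J)=0$ \ for all $I\in\ci$ and $J\in\cs$,

\medskip

\textbf{(flow equation)} \hskip1.5cm
$\displaystyle\sum_{m\to\La}\ \frac{Q^{\ka(m)}}{\prod_{I\in\cs}(Q)_{m_I}}\ =\ \frac{B(\La)}{(Q)_N}$\,.

\medskip

\noindent
Their proofs are in Section~\ref{sec:comb}. It remains to connect flows with
chains.

\smallskip

We work with symmetric Laurent polynomials in $z_1,\dots,z_N$. Let
$\Delta(z)=\prod_{i\ne k}(1-z_i/z_k)$, and let $\<f,g\>$ be $1/N!$ times the
constant term of $f(z)g(z^{-1})\Delta(z)$. The Schur polynomials $s_\la$, for
nonincreasing $\la\in\zz^N$, form an orthonormal basis. Another basis consists
of the Hall-Littlewood polynomials~\cite[III.2]{M}
$$P_\la\ =\ \frac1{c_\la}\sum_{\pi\in S_N}\pi\Bigl(z^\la\prod_{i<k}\frac{1-Qz_k/z_i}{1-z_k/z_i}\Bigr),$$
where the constant $c_\la$ makes the coefficient of $z^\la$ equal to~$1$. In both
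bases, multiplication by $e=z_1\cdots z_N$ adds $1$ to all entries of~$\la$. Let
$|\la|=\sum_i\la_i$ and $\la^+=\sum_i\max\{\la_i,0\}$. Define a linear operator
$D$ by $DP_\la=Q^{\la^+}P_\la$. We write $[P_0]f$ for the coefficient of
$P_0=1$ in~$f$, and $\mu\le0$ if no entry of $\mu$ is positive.

\begin{lemma}\label{lem:trace}
For all symmetric Laurent polynomials $f$ and $g$,
$$T(f,g)\ :=\ \sum_{\mu,\nu\le0}Q^{-|\mu|}\,\<fs_\mu,s_\nu\>\,\<gs_\nu,s_\mu\>
\ =\ \frac{[P_0]\,(g\cdot Df)}{(Q)_N}\,.$$
\end{lemma}

\begin{proof}
We may assume $0<Q<1$. There are three steps: \textbf{(1)} we write $T$ in terms
of an integral operator~$K$, \textbf{(2)} we compute $KP_\la$, and \textbf{(3)}
we carry out the remaining integration. All integrals are over tori, with
respect to Haar measure.

\medskip

\noindent\textbf{(1)} \
Write the first scalar product as an integral over $|z_i|=\rho$, where
$Q<\rho<1$, and the second as an integral over $|w_i|=1$. The sums over $\mu$
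and~$\nu$ are then convergent Cauchy sums, and we get
$$T(f,g)=\frac1{N!}\oint g(w)\,Kf(w)\,\Delta(w),\qquad
Kf(w)=\frac1{N!}\oint\frac{f(z)\,\Delta(z)}{\prod_{i,k}(1-z_i/w_k)(1-Qw_k/z_i)}\,.$$

\medskip

\noindent\textbf{(2)} \
We claim that
$$KP_\la(w)\ =\ \frac{Q^{\la^+}P_\la(w)}{\prod_{i,k}(1-Qw_i/w_k)}\,.$$
By continuity we may assume that the $w_k$ are distinct. The $N!$ terms of
$P_\la$ give equal integrals, so
$$c_\la\,KP_\la(w)=\oint\frac{z^\la A(z)}{\prod_{i,k}(1-z_i/w_k)(1-Qw_k/z_i)}\,,\qquad
A(z)=\prod_{i<k}\Bigl(1-\frac{Qz_k}{z_i}\Bigr)\Bigl(1-\frac{z_i}{z_k}\Bigr).$$
The exponents of $z_i$ in $A$ lie between $1-N$ and $N-1$. The reciprocal of the
denominator vanishes to order $N$ at both $z_i=0$ and $z_i=\infty$. Let $p$ be
the number of positive entries of~$\la$. For $i\le p$ shrink the contour of
$z_i$ to~$0$, and for $i>p$ expand it to~$\infty$. There is no residue at $0$
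or~$\infty$, and we pick up the points
$$z_i=Qw_{\pi(i)}\quad(i\le p),\qquad\quad z_i=w_{\pi(i)}\quad(i>p),$$
for all maps $\pi:\{1,\dots,N\}\to\{1,\dots,N\}$.

Suppose $\pi(i)=\pi(k)$ with $i<k$. Then either $z_i=z_k$ or $z_i=Qz_k$, and in
both cases $A(z)=0$. So only permutations contribute, and by symmetry it is
enough to compute the term of the identity. Here $z^\la=Q^{\la^+}w^\la$, and the
factors with $i=k$ give $(1-Q)^{-N}$. For a pair $i<k$ put $u=w_k/w_i$. If $i$
and $k$ are both at most $p$, or both greater than~$p$, the pair contributes
$$\frac{(1-Qu)(1-1/u)}{(1-u)(1-Q/u)(1-1/u)(1-Qu)}\,.$$
If $i\le p<k$, it contributes
$$\frac{(1-u)(1-Q/u)}{(1-u)^2\,(1-Q/u)^2}\,.$$
Both expressions are equal to
$$\frac{1-Qu}{1-u}\cdot\frac1{(1-Qu)(1-Q/u)}\,.$$
Summing over $\pi\in S_N$ proves the claim.

\medskip

\noindent\textbf{(3)} \
By \textbf{(1)} and \textbf{(2)}, we have $T(f,g)=L(g\cdot Df)$, where
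$$L(f)\ =\ \frac1{N!}\oint\frac{f(w)\,\Delta(w)}{\prod_{i,k}(1-Qw_i/w_k)}\,.$$
Up to a constant factor, $L(P_\la)$ is the constant term of
$$w^\la\,\prod_{i<k}\frac{1-w_i/w_k}{1-Qw_i/w_k}\,.$$
This can be nonzero only if $\la_1\le0$ and $|\la|=0$, that is, only if $\la=0$.
Finally, $L(1)=T(1,1)=\sum_{\mu\le0}Q^{-|\mu|}=1/(Q)_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compare the terms of degree $rN$ in $x_1,\dots,x_t$. Let
$E_s=\prod_{c=1}^N(1+x_sz_c)$, and take
$$f\,=\,e^{-a}\,E_1\cdots E_j,\qquad\quad g\,=\,e^{a-r}\,E_{j+1}\cdots E_t.$$
Record a chain by the nonincreasing vectors $\eta(s)=(h_1(s),\dots,h_N(s))$ for
$0\le s\le t$. Consecutive vectors differ by an element of $\{0,1\}^N$, and
$\eta(t)=\eta(0)+(r^N)$. By $(\ast)$, the only other conditions are that
$\mu=\eta(0)$ and $\nu=\eta(j)-(a^N)$ satisfy $\mu,\nu\le0$. By the Pieri rule
for Schur polynomials, the left hand side of $(\maltese)$ therefore
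contributes $T(f,g)$.

Now expand $[P_0](g\cdot Df)$ by the Pieri rule for Hall-Littlewood
polynomials~\cite[III.(3.2)]{M}. This gives a sum over flows, in which step
$s\to s+1$ has the coefficient $\prod_k\qb{n_{s+1,k+1}}{u_{s,k}}$. The product of
these coefficients is $B(\La)$. Indeed, the two products have the same
denominators, because $n_{s+1,k+1}-u_{s,k}=n_{s,k+1}-u_{s,k+1}$. Their numerators
differ only by the exchange of times $0$ and~$t$, each of which
contributes~$(Q)_N$. Lemma~\ref{lem:trace} now gives
$$T(f,g)\ =\ \sum_\La\ \frac{B(\La)}{(Q)_N}\ Q^{(\la(j)-(a^N))^+}\,
\prod_{s=1}^t x_s^{|\la(s)|-|\la(s-1)|}\,.$$
If $m\to\La$, the monomial in this term is $\prod_{I}y_I^{m_I}$. By the flow
equation,
$$\sum_{N\ge0}T(f,g)\ =\ \sum_{m\in\nn^{\cs}}Q^{\ka(m)}\prod_{I\in\cs}\frac{y_I^{m_I}}{(Q)_{m_I}}\,.$$
By the splitting equation, $\ka(m)$ does not depend on $m_I$ for $I\in\ci$. The
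sum over each such $m_I$ is $1/(y_I;Q)_\infty$ by Euler's identity, and what
remains is~$Z(y)$.
\end{proof}

From now on $Q=q^t$. A slice $h\le v$ with $I(h)=I$ has size
$\sum_{s\in I}s-\sum_{s\in V}s-t\,h(0)$. The smallest such size is
$$w(I)\ =\ \sum_{s\in I}s\,-\,\sum_{s\in V}s\,+\,t\,\si(I)\ \ge\ 0.$$
Set $x_s\gets q^s$ in $(\maltese)$, and multiply the $N$-th term by the $N$-th
power of $xq^{-\sum_{s\in V}s}$. For all $r$ and~$t$ we obtain
$$(\divideontimes)\qquad
F(x)\,\prod_{I\in\ci}(xq^{w(I)};q^t)_\infty\ =\
\sum_{m\in\nn^{\cd}}Q^{\ka(m)}\prod_{I\in\cd}\frac{(xq^{w(I)})^{m_I}}{(Q)_{m_I}}\,.$$
Rotating a cyclic interval by one step increases $w(I)$ by $r$ modulo~$t$. So if
$r$ is prime to~$t$, the progressions $w(I)+t\nn$, for $I\in\ci$, are disjoint
and cover all but finitely many elements of~$\nn$. Denote by $\Ga$ the finite
set that they miss. Then $(\divideontimes)$ becomes the promised generalization
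of~$(\blacklozenge)$.

\begin{thm}\label{thm:coprime}
If $r$ is prime to $t$ and $Q=q^t$, then
$$R(x)\ \prod_{n\in\Ga}\frac1{1-xq^n}\ =\
\sum_{m\in\nn^{\cd}}Q^{\ka(m)}\prod_{I\in\cd}\frac{(xq^{w(I)})^{m_I}}{(Q)_{m_I}}\,.$$
\end{thm}

The right hand side counts partitions. Fix any linear order on~$\cd$. Take one
partition $\mu^I$ for each $I\in\cd$, with zero parts allowed, and with $m_I$
parts. Require all parts of $\mu^I$ to be congruent to $w(I)$ modulo~$t$ and at
least $w(I)+t\sum_{J<I}\ka(I,J)\,m_J$. Then $q$ marks the total size and $x$
marks the total number of parts.

\smallskip

We now spell out the two main cases. First let $r=2$, $a=1$ and $j=i$, where
$1\le i<t$, so that $V=\{1,i+1\}$. For $u<u'$ we have
$$w(u,u')\ =\ \begin{cases} u+u'-i-2+t, & \text{if } u'\le i,\\ u+u'-i-2, & \text{otherwise.}\end{cases}$$
The sides of the $t$-gon have the weights $i-1,\,i+1,\dots,2t-i-3$ and
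$t-i-1,\,t-i+1,\dots,t+i-3$. Hence the product in $(\divideontimes)$ is
$(xq^{i-1};q^2)_\infty\,(xq^{t-i-1};q^2)_\infty$, for $t$ of either parity. For
$t=2k+1$ and $1\le i\le k$, it is known (see~\cite{W}, and~\cite{C} for $k=2$)
that the function $R(x)$ of the profile $(t-i-1,i-1)$ is the Andrews-Gordon
series~\cite{A}
$$R_{k,i}(x)\ =\ \sum_{N_1\ge\dots\ge N_{k-1}\ge0}
\frac{x^{N_1}\,q^{N_1^2+\dots+N_{k-1}^2+N_i+\dots+N_{k-1}}}
{(q)_{N_1-N_2}\cdots(q)_{N_{k-2}-N_{k-1}}\,(q)_{N_{k-1}}}\,.$$

\begin{cor}\label{cor:AG}
Let $k\ge2$, $1\le i\le k$ and $Q=q^{2k+1}$. Let $\Ga$ consist of the $k-1$
nonnegative numbers among $i-3,\,i-5,\dots$ and $2k-i-2,\,2k-i-4,\dots$. Then
$$R_{k,i}(x)\ \prod_{n\in\Ga}\frac1{1-xq^n}\ =\
\sum_{m}\ Q^{\,{\rm cr}(m)}\,\prod_{I}\frac{(xq^{w(I)})^{m_I}}{(Q)_{m_I}}\,.$$
Here $I$ runs over the diagonals of the $(2k+1)$-gon, $m$ runs over multisets of
diagonals, and ${\rm cr}(m)$ is the number of crossing pairs in~$m$.
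\end{cor}

For $k=i=2$, the diagonals $13,14,24,25,35$ have weights $0,1,2,3,4$ and
$\Ga=\{0\}$, so we recover~$(\blacklozenge)$. For $k=i=3$ we get a septic
transformation:
$$\frac1{(1-x)(1-xq)}\sum_{N_1\ge N_2\ge0}\frac{x^{N_1}q^{N_1^2+N_2^2}}{(q)_{N_1-N_2}(q)_{N_2}}
\ =\ \sum_m q^{7\,{\rm cr}(m)}\prod_I\frac{(xq^{w(I)})^{m_I}}{(q^7;q^7)_{m_I}}\,.$$
The fourteen diagonals of the heptagon have $w(u,u')=u+u'-5$, except that
$w(1,3)=6$.

\smallskip

Next let $r$ be arbitrary and take the vacuum profile. Then $\si=0$, and
$w(I)=\sum_{s\in I}s-\binom{r+1}2$ is the area between the path $I$ and the
path~$V$.

\begin{cor}\label{cor:vac}
Let $r$ and $d$ be coprime, and let $Q=q^{r+d}$. For the vacuum profile, $\Ga$ is
the set of gaps of the semigroup $r\nn+d\nn$, and
$$\sum_{m\in\nn^{\cd}}Q^{\ka(m)}\prod_{I\in\cd}\frac{q^{w(I)m_I}}{(Q)_{m_I}}
\ =\ \prod_{n\in\Ga}\frac1{1-q^n}\ \cdot\ \frac{(q;q)_\infty}{(Q;Q)_\infty}\
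\prod_{i=1}^r\prod_{i'=1}^d\frac1{(q^{i+i'-1};Q)_\infty}\,.$$
\end{cor}

\begin{proof}
The cyclic intervals have the weights $0,r,\dots,dr$ and $d,2d,\dots,(r-1)d$.
These lie in the semigroup, and so does~$t$. Conversely, any other element of
the semigroup can be written as $br+b'd$ with $b,b'\ge1$, so it stays in the
semigroup when we subtract~$t$. Thus the progressions $w(I)+t\nn$ cover exactly
the semigroup. Since $w(I)>0$ for $I\in\cd$ and $0\notin\Ga$, we may set $x=1$ in
Theorem~\ref{thm:coprime} and apply~$(\lozenge)$.
\end{proof}

For example, for $r=3$ and $d=4$ the sum has $28$ indices, and it equals
$$\frac1{(1-q)(1-q^2)(1-q^5)}\cdot
\frac1{(q^2;q^7)_\infty\,(q^3;q^7)_\infty^2\,(q^4;q^7)_\infty^2\,(q^5;q^7)_\infty}\,.$$
The second factor is one of the $A_2$ Rogers-Ramanujan products of~\cite{ASW}.

\begin{Remark}{\rm
For the vacuum profile $f=1$ and $g$ is symmetric in $x_1,\dots,x_t$, so the left
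hand side of $(\maltese)$ is symmetric. We may therefore assign the values
$q,\dots,q^t$ to the $x_s$ in any order, and each order gives a formula for the
same~$F(x)$. For $r=2$ and $t=5$, the order $q,q^3,q^5,q^2,q^4$ gives Stanton's
companion of $(\blacklozenge)$ for the second Rogers-Ramanujan series.}
\end{Remark}

\bigskip

\section{The combinatorial part}\label{sec:comb}

\subsection{Definitions}\label{sec:def}
A \emph{path of length $s$} is a subset $I\subseteq\{1,\dots,s\}$, with heights
$h_I(0),\dots,h_I(s)$ as above. Its \emph{word} is its characteristic vector: the
letter $1$ is an up step and the letter $0$ is a flat step. A \emph{kiss} of two
paths $I,J$ of length $s$ is an interval $[b,b']$, with $0<b\le b'<s$, such that
\begin{enumerate}
\item $h_I=h_J$ on $[b,b']$, and
\item $h_I-h_J$ is nonzero and has the same sign at $b-1$ and at $b'+1$.
\end{enumerate}
The kissing number $\ka(I,J)$ is the number of kisses. In particular,
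$\ka(I,I)=0$.

For example, let $s=6$. For $I=\{1,3,5\}$ and $J=\{2,4,6\}$, the difference
$h_I-h_J$ takes the values $0,1,0,1,0,1,0$, so $\ka(I,J)=2$. For $I=\{1,4,5\}$
and $J=\{2,3,6\}$ it takes the values $0,1,0,-1,0,1,0$, so $\ka(I,J)=0$.

\subsection{Proof of the splitting equation}
Suppose that $I,J\in\cs$ have a kiss $[b,b']$, with $I$ above~$J$ on both sides.
At step $b$ the words of $I$ and $J$ read $0$ and~$1$, and at step $b'+1$ they
read $1$ and~$0$. Since $I$ is higher at time $b-1$, they read $1$ and $0$ at
some step before~$b$. Since $I$ is higher at time $b'+1$ and both paths end at
height~$r$, they read $0$ and $1$ at some step after $b'+1$.

So the word of $I$ contains the subsequence $1010$, and the word of $J$ contains
$0101$. The word of a cyclic interval consists of at most three runs, and
contains neither. Hence neither $I$ nor $J$ is in~$\ci$. \qed

\smallskip

For $r=2$, the same argument shows that a kiss forces $I=\{u,u'\}$ and
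$J=\{b,u''\}$ with $u<b<u'<u''$, where $u'=b'+1$. Conversely, two chords in this
position have exactly one kiss. Thus $\ka(m)={\rm cr}(m)$, as used in
Corollary~\ref{cor:AG}.

\subsection{Proof of the flow equation}
We build the paths one step at a time. Fix a flow~$\La$ of size~$N$. Let $M_s$ be
the set of multisets of $N$ paths of length~$s$ whose heights at times
$0,\dots,s$ are listed by $\la(0),\dots,\la(s)$. The flow equation is the case
$s=t$ of the next lemma.

\begin{lemma}
For $0\le s\le t$ we have
$$\sum_{m\in M_s}\frac{Q^{\ka(m)}}{\prod_I(Q)_{m_I}}\ =\
\frac1{(Q)_N}\,\prod_{s'<s}\ \prod_k\ \qb{n_{s',k}}{u_{s',k}}.$$
\end{lemma}

\begin{proof}
For $s=0$ there is only the empty path, with multiplicity~$N$, and the claim is
clear. Fix $m\in M_s$. The inductive step has three parts: \textbf{(1)} we
describe the extensions of~$m$, \textbf{(2)} we count their new kisses, and
\textbf{(3)} we sum over them.

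\medskip

\noindent\textbf{(1)} \
To extend $m$, write $m_I=\alpha_I+\beta_I$ for each~$I$. Continue $\alpha_I$
copies of $I$ by an up step, and $\beta_I$ copies by a flat step. The resulting
multiset $\widehat m$ is in $M_{s+1}$ if and only if, for each~$k$, the sum of
$\alpha_I$ over the paths ending at height~$k$ is~$u_{s,k}$. Every element of
$M_{s+1}$ arises exactly once in this way. Its denominator is given by
$$\prod_I\frac1{(Q)_{\alpha_I}(Q)_{\beta_I}}\ =\ \prod_I\frac1{(Q)_{m_I}}\,\qb{m_I}{\alpha_I}.$$

\medskip

\noindent\textbf{(2)} \
For distinct paths $I,J$ ending at the same height, write $I\succ J$ if $I$ is
higher at the last time when their heights differ. This is the lexicographic
order read backwards, so it is a linear order on the paths ending at each
height.

Consider an extension of $I$ and an extension of~$J$. Their kisses with $b'<s$
are exactly the kisses of $I$ and~$J$. They have a kiss with $b'=s$ if and only if
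$I$ and $J$ are distinct, end at the same height, and the greater of the two goes
up while the other stays flat. Therefore
$$\ka(\widehat m)\ =\ \ka(m)\,+\,\sum_{I\succ J}\alpha_I\,\beta_J\,.$$

\medskip

\noindent\textbf{(3)} \
Recall that $\qb{m_I}{\alpha_I}$ counts words with $\alpha_I$ ones and $\beta_I$
zeros by inversions. Fix a height~$k$. Choose one such word for each path $I$
ending at height~$k$, and concatenate these words in decreasing order of~$\succ$.
As the $\alpha_I$ vary with sum $u_{s,k}$, this is a bijection onto the words of
length $n_{s,k}$ with $u_{s,k}$ ones; the inverse cuts a word into blocks of the
known lengths~$m_I$. The number of inversions between different blocks is
$\sum_{I\succ J}\alpha_I\beta_J$. By \textbf{(1)} and \textbf{(2)}, the
extensions of $m$ contribute in total
$$\frac{Q^{\ka(m)}}{\prod_I(Q)_{m_I}}\ \prod_k\qb{n_{s,k}}{u_{s,k}}.$$
The last product does not depend on~$m$, and the induction is complete.
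\end{proof}

\bigskip

\section{Final remarks}\label{sec:final}

\subsection{}
The closest earlier result is Stanton's~\cite{S}, which is the case $r=2$,
$t=5$. He derives it from the quintic transformation of~\cite{GIS}, and our proof
is independent of that transformation. As Stanton points out, his five-fold sum
appears in~\cite{ISV} as a generating function for crossings in matchings. For
$r=2$, our flow equation is essentially the linearization formula
of~\cite{ISV} for $q$-Hermite polynomials.

\subsection{}
The families of pairwise nonkissing paths form the noncrossing complex of
Petersen, Pylyavskyy and Speyer~\cite{PPS} and of Santos, Stump and
Welker~\cite{SSW}. The language of kisses is McConville's~\cite{Mc}. It is known
from these works that the cyclic intervals are cone points of the complex, which
is our splitting equation. The order $\succ$ is a framing in the sense of
Danilov, Karzanov and Koshevoy~\cite{DKK}. At $Q=0$, the flow equation says that
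each flow has a unique nonkissing decomposition, which is also known.

\subsection{}
For the vacuum profile, chains index a basis of the ring of semi-infinite
Pl\"ucker coordinates. Feigin and Makedonskyi~\cite{FM} gave a formula for the
character of this ring as a sum over $\nn^{\cs}$ with a different quadratic form.
The factor $1/(x;q)_\infty$ does not split off their sum, and this splitting is
the reason for using kisses. The case $f=1$ of Lemma~\ref{lem:trace} is a form of
the relation between $q$-Whittaker and periodic Schur measures due to Imamura,
Mucciconi and Sasamoto~\cite{IMS}.

\subsection{}
Finding a positive sum for $R(x)$ in higher rank is a well studied problem;
see~\cite{ASW,CDU,W}. Huang, Lau and Ono~\cite{HLO} recently solved it for the
balanced profile of each coprime rank and level, with a sum in base~$q$ indexed
by the gaps of $r\nn+d\nn$. The vacuum profile is at the opposite extreme, and
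our sum is in base~$q^t$. Still, the same gaps appear in
Corollary~\ref{cor:vac}, and we do not have an explanation for this. Because of
the factor over~$\Ga$, Theorem~\ref{thm:coprime} does not imply the positivity
conjecture of~\cite{CDU}. For profiles with three or more nonzero entries, the
number $\si(I)$ becomes a maximum over several corners of~$v$. It is then no
longer determined by the flow, and our proof does not apply.

\subsection{}
Finally, two obstacles separate Corollary~\ref{cor:AG} from a bijection for
Gordon's theorem that avoids the involution principle of~\cite{GM}. The first is
that Lemma~\ref{lem:trace}, and the division by the product over~$\ci$, are not
bijective. The second is that the limit $x\to1$ absorbs only the factor $1/(1-x)$.
When $0\in\Ga$ there remain $k-2$ further factors to be cancelled, and this number
is zero only for the modulus~$5$.

\end{document}
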